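\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\RR{\mathbb R}\def\CC{\mathbb C}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cU{\mathcal U}\def\one{\mathbf 1}
\def\al{\alpha}\def\ga{\gamma}\def\Ga{\Gamma}\def\De{\Delta}
\def\La{\Lambda}\def\om{\omega}\def\Om{\Omega}\def\ka{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-Markovian quantum state diffusion]{The measurement interpretation
of nonlinear non-Markovian quantum state diffusion}
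\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the trajectories of a norm preserving stochastic
Schr\"odinger equation with stationary Gaussian noise are the conditional
states of a time-continuous quantum measurement. The system is finite
dimensional, and the covariance is a Dirac mass plus an arbitrary integrable
kernel. The trajectories are defined through a nonlinear shift of the noise.
We first prove that the characteristic equation for this shift has a unique
global solution for almost every noise path. We then prove that a measurement
reproduces the law of the trajectories, for all initial states including those
entangled with a spectator, if and only if the memory term of the equation is
trivial. For the equation of Di\'osi, Gisin and Strunz this means that the bath
correlation function is a multiple of the Dirac mass, which answers a question
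left open by Kr\"onke and Strunz. If the noise of that equation has no white
component, no spectator is needed, and the law of the conditional states
cannot even be absolutely continuous with respect to that of the trajectories.
\end{abstract}

\section{Introduction}

Fix a time $T\in(0,\infty)$ and a dimension $d\ge2$. Let $H$ be a Hermitian
$d\times d$ matrix and let $L$ be a $d\times d$ matrix which is not scalar,
that is, not a multiple of $I$. Let $z_t$ be a centered complex Gaussian noise
with $\EE[\bar z_tz_s]=\al(t-s)$ and $\EE[z_tz_s]=0$. Di\'osi and Strunz
\cite{DS} showed that a system with Hamiltonian $H$, coupled through $L$ to a
bath of oscillators with correlation function $\al$, has the reduced state
$\EE[\psi_t\psi_t^*]$, where
\begin{equation}\label{e.DS}
\partial_t\psi_t=-iH\psi_t+L\psi_tz_t
-L^*\int_0^t\al(t-s)\frac{\delta\psi_t}{\delta z_s}\,ds .
\end{equation}
The norm of $\psi_t$ is conserved only in mean square. Di\'osi, Gisin and
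Strunz \cite{DGS} obtained unit vectors $\phi_t$ with the same average by
normalizing $\psi_t$ and evaluating it at a shifted noise. At time $t$ the
whole path $(z_v)$ is replaced by
\begin{equation}\label{e.DGS}
z_v+\int_0^t\al(u-v)\langle\phi_u,L^*\phi_u\rangle\,du
\end{equation}
(see also \cite[Section 3.3]{TW} for this form of the definition). The process
$\phi_t$ is called \emph{nonlinear non-Markovian quantum state diffusion}.
It underlies widely used numerical methods such as \cite{SES}.

When $\al=\delta$, the vector $\phi_t$ is the state of the system conditioned
on a heterodyne measurement of the bath \cite{WM}. Whether a single trajectory
has such a meaning for colored noise has been disputed for a long time.
Gambetta and Wiseman \cite{GW} argued that it does not. Di\'osi \cite{D}
proposed a detection scheme, and Wiseman and Gambetta \cite{WG} showed that
this scheme does not produce pure states. These arguments concern particular
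schemes. Kr\"onke and Strunz \cite{KS} posed the question for arbitrary causal
families of instruments. They derived a necessary criterion, under an
assumption on the form of $\delta\psi_t/\delta z_s$, and showed in examples
that the normalized solutions of the \emph{linear} equation violate it. They
left the nonlinear equation open. In the positive direction, colored noise can
act as a random Hamiltonian \cite{BPP}, and Megier, Strunz and Luoma \cite{MSL}
found a sufficient condition for a measurement interpretation when $L=L^*$ and
$\EE[z_tz_s]$ is allowed to be nonzero.

We answer the question for the general Gaussian equations of \cite{DF} with
stationary noise, which we write in real form. Let $X=(X_1,\dots,X_m)$ be a
centered real Gaussian noise on $[0,T]$ with
\begin{equation}\label{e.cov}
\EE[X_j(t)X_k(s)]=\Sigma_{jk}\delta(t-s)+r_{jk}(t-s),
\qquad r_{jk}\in L^1([-T,T]).
\end{equation}
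The matrix $\Sigma$ may vanish and $r$ may be unbounded. Let $B_1,\dots,B_m$
be $d\times d$ matrices and put $A_j=B_j+B_j^*$. In Stratonovich form the
linear equation is
\begin{multline}\label{e.lin}
\partial_t\psi_t=-iH\psi_t+\sum_jB_j\psi_tX_j(t)\\
-\sum_{j,k}A_j\Big(\frac12\Sigma_{jk}B_k\psi_t
+\int_0^tr_{jk}(t-s)\frac{\delta\psi_t}{\delta X_k(s)}\,ds\Big),
\end{multline}
and the noise at time $t$ is shifted to
\begin{equation}\label{e.shift}
X_k(v)+\sum_j\int_0^t\EE[X_j(u)X_k(v)]\,\langle\phi_u,A_j\phi_u\rangle\,du .
\end{equation}
The choice $z=X_1+iX_2$, $B_1=L$, $B_2=iL$ gives back \eqref{e.DS} and
\eqref{e.DGS}.

Let us explain the difficulty. For white noise, $\phi_t$ is obtained from
$\psi_t$ by the single change of measure $|\psi_T|^2\PP$. For colored noise the
measures $|\psi_t|^2\PP$ at different times are in general inconsistent, and
the trajectory exists only through \eqref{e.shift}. This shift changes the past
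of the noise, it depends on the initial state, and its velocity is singular at
the zeros of $\psi_t$. We are not aware of an earlier proof that it is well
defined for general coefficients.

We treat \eqref{e.lin} as a partial differential equation on a Gaussian space.
If $X_j(t)=W(h_j(t))$ for an isonormal process $W$, it reads
\begin{equation}\label{e.pde}
\partial_t\psi_t+\sum_jA_jD_{h_j(t)}\psi_t
=\Big(-iH+\sum_jB_jW(h_j(t))\Big)\psi_t ,
\end{equation}
where $D$ is the Malliavin derivative. This is a symmetric hyperbolic system.
The measure $|\psi_t|^2\PP$ satisfies a continuity equation, and the shifts
\eqref{e.shift} are its characteristic curves. Characteristic equations which
absorb a Malliavin derivative into a shift of the noise were used for Skorohod
equations by Buckdahn \cite{Bu} and Hu \cite{Hu}. The reading of
\eqref{e.shift} as a Bohmian motion of the bath is due to \cite{GW03,TW}.
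We prove the following statements.

\begin{enumerate}
\item[(i)] For almost every noise path the characteristic equation has exactly
one solution on $[0,T]$, and the shift at time $t$ carries $\PP$ to
$|\psi_t|^2\PP$. This is Theorem \ref{t.flow}. The proof rests on a Lipschitz
estimate which needs a bound along only one of the two curves being compared.

\item[(ii)] Suppose that no nontrivial real linear combination of the $B_j$ is
scalar. A measurement generates the trajectories on $[0,T]$, for all initial
states including those entangled with a spectator, if and only if the following
condition holds with $\tau=T$:
\begin{equation}\tag{$\mathrm M_\tau$}
\sum_jr_{jk}(t)A_j\ \text{ is scalar for every $k$ and a.e. }t\in(0,\tau).
\end{equation}
This is Theorem \ref{t.main}. To prove necessity we compare the characteristic
flows of two different initial states. This gives an exact identity in which
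$r_{jk}(t)$ appears as a factor. For \eqref{e.DS} the condition says that $\al$
is a multiple of $\delta$ on $(-T,T)$.

\item[(iii)] For \eqref{e.DS} with any nonzero integrable $\al$, and for its
analogue with real noise, the spectator can be removed, and equality of laws
can be weakened to absolute continuity. The latter corresponds to the minimal
demand on the statistics made in \cite[Section 2]{KS}. This is Theorem
\ref{t.single}.
\end{enumerate}

Our results are confined to finite dimensional systems. We do not claim (iii)
for several couplings or for a mixture of white and colored noise; these cases
are covered by (ii). Section 2 fixes the notation and Section 3 treats the
linear equation. Statements (i), (ii) and (iii) are proved in Sections 4, 5
and 6.

\section{Preliminary}

\subsection{The noise}
Let $\Om=\RR^{\mathbb N}$ carry the standard Gaussian product measure $\PP$,
and put $W(h)=\sum_ih_i\om_i$ for $h\in\ell^2$. All Hilbert and
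Hilbert--Schmidt norms are written $|\cdot|$. The letter $C$ denotes constants
which may depend on the data and on the parameter $\rho$ below. Let
$L^2_{[s,t]}$ be the space of square integrable $\RR^m$-valued functions
vanishing outside $[s,t]$, and let $\one_t$ be the indicator of $[0,t]$.

The covariance \eqref{e.cov} is a bounded nonnegative operator on
$L^2_{[0,T]}$. We choose a bounded operator $J:L^2_{[0,T]}\to\ell^2$ with
\begin{equation}\label{e.J}
\langle Jf,Jg\rangle=\int f(u)^\top\Sigma g(u)\,du
+\iint f(u)^\top r(u-v)g(v)\,du\,dv
\end{equation}
and realize the noise by $\int f\cdot X=W(Jf)$. Let $\cF_t$ be the completed
$\sigma$-algebra generated by $W(Jf)$, $f\in L^2_{[0,t]}$. With
$\varepsilon_1,\dots,\varepsilon_m$ the standard basis of $\RR^m$, put
\[
b_j(t)=J(\one_t\varepsilon_j),\qquad
\ga_t=\sum_j\frac{\tr A_j}{d}\,b_j(t),\qquad
\varpi(\theta)^2=\theta^2+\theta\Big(|\Sigma|+\int_{-\theta}^\theta|r|\Big).
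\]
By Young's inequality, $J$ has norm at most $\varpi(\theta)/\sqrt\theta$ on
functions supported in an interval of length $\theta$. Note that
$\varpi(\theta)^2\le C\theta$, and that $\varpi(\theta)^2=o(\theta)$ if
$\Sigma=0$.

\subsection{Entire functionals}
We refer to \cite{N} for the multiple integrals $I_p$ and the derivative $D$.
For $F$ with values in a finite dimensional Hilbert space, set
\[
M_\rho F=\sum_{n\ge0}\frac{\rho^n}{n!}|D^nF|,\qquad
\|F\|_\rho=\sum_{n\ge0}\frac{\rho^n}{n!}\big(\EE|D^nF|^2\big)^{1/2}.
\]
Let $\cD$ be the space of $F$ with $\|F\|_\rho<\infty$ for every $\rho$.
Polynomials in finitely many coordinates are dense in it. If
$F=\sum_pI_p(f_p)/p!$, then $\EE|D^nF|^2=\sum_{p\ge n}|f_p|^2/(p-n)!$. Hence
\begin{equation}\label{e.chaos}
|f_p|\le c\lambda^p\ \text{ for all }p\quad\Longrightarrow\quad
\|F\|_\rho\le c\,e^{\lambda^2/2+\lambda\rho}.
\end{equation}
By hypercontractivity, such an $F$ has moments of all orders.

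For $F\in\cD$ define the random entire function
\[
\hat F(h)=\sum_{n\ge0}\frac1{n!}D^nF[h^{\otimes n}],\qquad h\in\ell^2 .
\]
On the ball $|h|\le\rho-1$, both $|\hat F|$ and the Lipschitz constant of
$\hat F$ are at most $M_\rho F$. On this ball $\hat F$ is also weakly
sequentially continuous, because $h_l\rightharpoonup h$ implies
$h_l^{\otimes n}\rightharpoonup h^{\otimes n}$.

The transform $SF(h)=\EE F(\cdot+h)=\sum_p\langle f_p,h^{\otimes p}\rangle/p!$
determines $F\in L^2$. Parseval's identity for $F(\cdot+h)$ and $F'(\cdot+h)$
gives the product formula
\begin{equation}\label{e.prod}
S(FF')(h)=\sum_{n\ge0}\frac1{n!}
\big\langle\nabla^nSF(h),\nabla^nSF'(h)\big\rangle ,
\end{equation}
where the bracket is the bilinear contraction of the tensor indices.

\begin{lemma}\label{l.transfer}
Let $\De:\Om\to\ell^2$ be measurable with $|\De|\le\rho$, and suppose that the
law of $\Ga(\om)=\om+\De(\om)$ is absolutely continuous with respect to $\PP$.
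Then for $F\in\cD$, almost surely,
\[
F\circ\Ga=\hat F(\De),\qquad M_\rho F\le(M_{2\rho}F)\circ\Ga .
\]
If the law of $\Ga$ is $|\psi|^2\PP$ with $\psi\in\cD$, then
$\hat\psi(\De)\ne0$ almost surely and
\begin{equation}\label{e.key}
\EE\,\frac{(M_\rho F)^2}{|\hat\psi(\De)|^2}\le\|F\|_{2\rho}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial the first identity is Taylor's formula. Expanding $D^nF$
around $\Ga(\om)$ gives
\[
M_\rho F\le\sum_{n,l}\frac{\rho^{n+l}}{n!\,l!}|D^{n+l}F|\circ\Ga
=(M_{2\rho}F)\circ\Ga .
\]
In general choose polynomials $F_l$ with $M_{2\rho}(F_l-F)\to0$ almost surely.
By absolute continuity this convergence also holds at $\Ga(\om)$, and we can
pass to the limit. Finally, $\{\psi=0\}$ is a null set for $|\psi|^2\PP$, and
the left side of \eqref{e.key} is at most
\[
\EE\Big[\frac{(M_{2\rho}F)^2}{|\psi|^2}\circ\Ga\Big]\le\EE(M_{2\rho}F)^2.
\qedhere
\]
\end{proof}

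\section{The linear equation}

For $0\le s\le t\le T$ and $f\in L^2_{[0,T]}$ put
\begin{multline}\label{e.V}
V_{t,s}(f)=\mathbf T\exp\Big\{\int_s^t\Big(-iH
-\frac12\sum_{j,k}\Sigma_{jk}B_j^*B_k+\sum_jf_j(u)B_j\Big)_u\,du\\
-\sum_{j,k}\int_s^t\!\int_s^ur_{jk}(u-v)(B_j^*)_u(B_k)_v\,dv\,du\Big\}.
\end{multline}
The subscripts $u,v$ are time labels. The exponential is expanded as if the
labelled matrices commuted, and each product is then arranged with later labels
to the left. The series is dominated by a scalar exponential. Thus
$V_{t,s}(f)=\sum_p\langle k_{t,s,p},f^{\otimes p}\rangle/p!$, with symmetric
kernels which are supported in $[s,t]^p$ and bounded by $C^{p+1}$. We define
\[
G_{t,s}=\sum_p\frac1{p!}I_p(J^{\otimes p}k_{t,s,p}),\qquad\text{so that}\qquad
SG_{t,s}(h)=V_{t,s}(J^*h).
\]
By \eqref{e.chaos}, $G_{t,s}\in\cD$. We drop the index $s$ when $s=0$.

The solution of \eqref{e.lin} is $\psi_t=G_t\psi_0$. This is the Wick ordered
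form of the known time ordered solution \cite{DS,DF}; for \eqref{e.DS} with
continuous $\al$ the series is studied in \cite{ZC}. When the noise is not a
function, \eqref{e.lin} is formal and we take the series as its meaning. For
$r=0$ it is the chaos expansion of the usual It\^o equation, and Lemma
\ref{l.approx} below shows that it is always a limit of classical solutions.

\begin{lemma}\label{l.small}
We have $\|G_t-G_s\|_\rho\le C\varpi(t-s)$ for $s\le t$. If $\De_t$ are random
elements of $\ell^2$ with $|\De_t|\le C\varpi(t)$, then as $t\to0$, in $L^2$,
\begin{equation}\label{e.small}
\hat G_t(\De_t)=I+\xi_t+\sum_jB_j\langle b_j(t),\De_t\rangle+c_t
+\tfrac12I_2(J^{\otimes2}k_{t,2})+o(t).
\end{equation}
Here $\xi_t=\sum_jB_jW(b_j(t))$, and $c_t=-itH+O(\varpi(t)^2)$ is
deterministic.
\end{lemma}

\begin{proof}
On $[0,s]^p$, every term of $k_{t,p}-k_{s,p}$ has an integrated label in
$(s,t]$, so this difference is bounded by $C^{p+1}(t-s)$. The rest of $[0,t]^p$
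is a disjoint union of $p$ boxes, each with one side equal to $(s,t]$. Hence
$|J^{\otimes p}(k_{t,p}-k_{s,p})|\le C^{p+1}\varpi(t-s)$, and \eqref{e.chaos}
gives the first assertion.

Next, $|J^{\otimes p}k_{t,p}|\le C(C\varpi(t))^p$. We also have
$k_{t,0}=I+c_t$, and $k_{t,1}=(B_1,\dots,B_m)+O(t)$ on $[0,t]$. Therefore
\[
G_t=I+c_t+\xi_t+\tfrac12I_2(J^{\otimes2}k_{t,2})+G_t',
\qquad\|G_t'\|_\rho\le Ct\varpi(t).
\]
The shift by $\De_t$ adds $\sum_jB_j\langle b_j(t),\De_t\rangle$ to $\xi_t$ and
changes the double integral by $O(\varpi(t)^3)$ in $L^2$. Finally,
$|\hat G_t'(\De_t)|\le M_\rho G_t'$ for a fixed large $\rho$.
\end{proof}

We now approximate the noise. Let $\Pi_n$ be averaging over the $2^n$ dyadic
subintervals of $[0,T]$, and put $J_n=J\Pi_n$. For $t$ in such an interval $Q$
put $h_j^n(t)=J(1_Q\varepsilon_j)/|Q|$. These vectors span a finite dimensional
space $\mathcal E_n$, and $(J_n^*h)_j(t)=\langle h,h_j^n(t)\rangle$. Define
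$V_t^n$ by \eqref{e.V} with $s=0$, with $\Sigma$ replaced by $0$, and with
$r_{jk}(u-v)$ replaced by $r^n_{jk}(u,v)=\langle h_j^n(u),h_k^n(v)\rangle$. Let
$G_t^n\in\cD$ be given by $SG_t^n(h)=V_t^n(J_n^*h)$. It is a function of the
standard Gaussian vector $x\in\mathcal E_n$ determined by $W$.

\begin{lemma}\label{l.approx}
The function $G_t^n(x)$ is smooth in $x$, is continuous and piecewise $C^1$ in
$t$, and solves \eqref{e.pde} with $h_j=h_j^n$. Moreover
$\sup_{n,t}\|G_t^n\|_\rho<\infty$, and $\|G_t^n-G_t\|_\rho\to0$ for every $t$
and $\rho$.
\end{lemma}

\begin{proof}
By \eqref{e.J}, $r^n$ is the sum of two parts. The first equals $\Sigma/|Q|$ on
the diagonal squares $Q\times Q$. The second is the average of $r(u-v)$ over
dyadic squares. Both are bounded in $L^1([0,T]^2)$ uniformly in $n$, so the
kernels of $V_t^n$ satisfy $|k^n_{t,p}|\le C^{p+1}$. This proves the uniform
bound.

The second part converges to $r(u-v)$ in $L^1$. The first part, restricted to
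$v<u\le t$, is $\Sigma$ times a positive measure which converges weakly to
$\frac12du$ on the diagonal. There the pair $(B_j^*)_u(B_k)_v$ becomes
$(B_j^*B_k)_u$. In each term of the series the ordered product is bounded. It
is locally constant unless two labels which do not form a pair coincide, and
this is a null set for the limiting measure. Hence $k^n_{t,p}\to k_{t,p}$
almost everywhere. Since $\Pi_n\to I$ strongly,
$J_n^{\otimes p}k^n_{t,p}\to J^{\otimes p}k_{t,p}$. Dominated convergence gives
$\|G_t^n-G_t\|_\rho\to0$.

When we differentiate $V_t^n$ in $t$, the latest label belongs either to a
single matrix or to a pair. This gives
\[
\partial_tV^n_t=\Big(-iH+\sum_jf_j(t)B_j\Big)V^n_t
-\sum_{j,k}B_j^*\int_0^tr^n_{jk}(t,v)\frac{\delta V^n_t}{\delta f_k(v)}\,dv .
\]
Now $S(D_gF)=\partial_gSF$ and
$S(W(g)F)(h)=\langle g,h\rangle SF(h)+\partial_gSF(h)$. So for $f=J_n^*h$ the
last display is the $S$-transform of \eqref{e.pde}. As in Lemma \ref{l.small},
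$t\mapsto G_t^n$ is continuous in $\cD$, and the operators in \eqref{e.pde} are
continuous on $\cD$. Thus \eqref{e.pde} holds in $\cD$ on each dyadic interval.
By Sobolev's embedding on $\mathcal E_n$, convergence in $\cD$ implies locally
uniform convergence of all derivatives. This gives the stated regularity.
\end{proof}

The next lemma will allow us to pass an initial interval on which the memory
term is trivial.

\begin{lemma}\label{l.factor}
Assume $(\mathrm M_\tau)$ and let $0\le s\le t\le\tau$. Then almost surely
$G_t$ is invertible and
\begin{equation}\label{e.factor}
\hat G_t(h)=\hat G_{t,s}(h)\,\hat G_s(h-\ga_t+\ga_s)
\qquad\text{for all }h\in\ell^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{e.prod} to $F=G_{t,s}$ and $F'=G_s(\cdot-\ga_t+\ga_s)$. Each
contraction inserts a pair $(B_j)_u(B_k)_v$ with $v<s<u$ and weight
$r_{jk}(u-v)$. The shift subtracts
$\sum_j\frac{\tr A_j}d\int_s^tr_{jk}(u-v)\,du$ from $f_k(v)$. So $S(FF')$ is a
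time ordered exponential. Its exponent is the sum of the exponents of $V_{t,s}$
and $V_s$ and of
\[
\sum_{j,k}\int_s^t\!\int_0^sr_{jk}(u-v)
\Big(B_j-\frac{\tr A_j}dI\Big)_u(B_k)_v\,dv\,du .
\]
By $(\mathrm M_\tau)$ we may replace $B_j-\frac{\tr A_j}dI$ here by $-B_j^*$.
The total is then the exponent of $V_t$, so $G_t=FF'$. By the Cameron--Martin
theorem and Lemma \ref{l.transfer}, \eqref{e.factor} follows for each fixed
$h$, and then for all $h$ by continuity.

Fix $\theta>0$ and $n$. By Lemma \ref{l.transfer} for constant shifts and
Fubini's theorem, for almost every $(\om_i)_{i>n}$ the function $\det G_\theta$
agrees almost everywhere with a real analytic function of
$(\om_1,\dots,\om_n)$. Hence the conditional probability of
$\{\det G_\theta=0\}$ given $(\om_i)_{i>n}$ is $0$ or $1$. By Kolmogorov's
zero-one law this event is trivial. For small $\theta$ it is null, since
$G_\theta\to I$ in $L^2$. By stationarity $G_{s+\theta,s}$ has the law of
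$G_\theta$. Repeated use of \eqref{e.factor} now shows that $G_t$ is almost
surely invertible.
\end{proof}

\section{The characteristic equation}

We allow the system to be entangled with a spectator $\CC^{d'}$, $d'\ge1$, on
which $H$ and the $B_j$ act trivially. Thus $\psi_0$ is a $d\times d'$ matrix
with $|\psi_0|=1$, and $\psi_t=G_t\psi_0$. We fix jointly measurable versions
of the derivatives $D^n\psi_t(\om)$.

For a given $\om$, a \emph{solution of the characteristic equation} is a
measurable function $a:[0,T]\to\RR^m$ with $|a_j(t)|\le|A_j|$ such that
\begin{equation}\label{e.char}
\begin{cases}
\De_t=J(\one_ta)&\text{for all }t,\\[2pt]
a_j(t)\,|\hat\psi_t(\De_t)|^2
=\langle\hat\psi_t(\De_t),A_j\hat\psi_t(\De_t)\rangle&\text{for a.e. }t.
\end{cases}
\end{equation}
We put $\Ga_t(\om)=\om+\De_t$, which is the shift \eqref{e.shift}. A solution
is allowed to take any admissible value at a zero of $\hat\psi_t$. We fix
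$\rho$ so large that $|\De_t|\le\rho-1$ for all admissible $a$. Note that
$|\De_t-\De_s|\le C\varpi(|t-s|)$.

We begin with the system obtained by replacing $(J,G_t)$ with $(J_n,G_t^n)$.
Write $\psi_t^n=G_t^n\psi_0$. The argument that zeros are avoided is adapted
from Bohmian mechanics \cite{BDGPZ,TT}.

\begin{lemma}\label{l.finite}
For almost every $\om$ the approximate system has a solution $a^n$, measurable
in $\om$, and $\Ga_t^n=\om+J_n(\one_ta^n)$ has law $|\psi_t^n|^2\PP$ for every
$t$.
\end{lemma}

\begin{proof}
We work on $\mathcal E_n$, with Gaussian density $p$, and omit the index $n$.
Since $A_j$ is Hermitian and $A_j=B_j+B_j^*$, equation \eqref{e.pde} gives
\begin{equation}\label{e.cont}
\partial_t(|\psi_t|^2p)
+\sum_j\partial_{h_j(t)}\big(\langle\psi_t,A_j\psi_t\rangle p\big)=0 .
\end{equation}
In particular $\EE|\psi_t|^2=1$. On the open set $\{\psi_t(x)\neq0\}$ consider
the equation
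\[
\dot x_t=\sum_j\frac{\langle\psi_t,A_j\psi_t\rangle}{|\psi_t|^2}(x_t)\,h_j(t).
\]
Its right side is bounded, and smooth in $x$. Let $\zeta(x_0)$ be the lifetime
of the solution, with $\zeta=\infty$ if it exists on $[0,T]$. By \eqref{e.cont}
and Liouville's formula, the image of $1_{\{\zeta>t\}}\PP$ under the flow is
the restriction of $|\psi_t|^2\PP$ to an open set. Therefore
\[
\EE\int_0^{\zeta\wedge T}\Big|\frac d{dt}\log|\psi_t(x_t)|\Big|\,dt
\le\int_0^T\EE\big[|\psi_t|\,(|\partial_t\psi_t|+C_n|D\psi_t|)\big]dt<\infty .
\]
If $\zeta\le T$, then $x_t$ converges as $t\uparrow\zeta$ and
$\psi_t(x_t)\to0$, so the integral on the left is infinite. Hence
$\zeta=\infty$ almost surely. The law of $x_t$ is then a probability measure
dominated by the probability measure $|\psi_t|^2\PP$, and the two are equal.
\end{proof}

\begin{theorem}\label{t.flow}
For almost every $\om$, equation \eqref{e.char} has exactly one solution $a$,
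up to Lebesgue null sets. Its restriction to $[0,t]$ is $\cF_t$-measurable. For
every $t\in[0,T]$ the law of $\Ga_t$ is $|\psi_t|^2\PP$. Consequently the
\emph{trajectory}
\[
\phi_t=\frac{\hat\psi_t(\De_t)}{|\hat\psi_t(\De_t)|}
=\frac{\psi_t}{|\psi_t|}\circ\Ga_t
\]
is defined almost surely, and $\EE[\phi_t\phi_t^*]=\EE[\psi_t\psi_t^*]$.
Moreover
\begin{equation}\label{e.incr}
\EE|\phi_t-\phi_s|^2\le C\varpi(|t-s|)^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1. Existence.} By Lemma \ref{l.approx} we may pass to a
deterministic subsequence along which $M_\rho(\psi_t^n-\psi_t)\to0$ for almost
every $(t,\om)$. Put
\[
\De_t^n=J_n(\one_ta^n),\qquad N_t=1+M_\rho\psi_t,\qquad
Q_n=\int_0^T\frac{N_t^2}{|\hat\psi^n_t(\De_t^n)|^2}\,dt .
\]
By Lemma \ref{l.finite} and \eqref{e.key}, $\sup_n\EE Q_n<\infty$. By Fatou's
lemma $\liminf Q_n<\infty$ almost surely. We fix an $\om$ outside the
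exceptional sets.

Let $a$ be any weak limit point of $(a^n)$ in $L^2_{[0,T]}$. Along the
corresponding subsequence, $\De_t^n\rightharpoonup\De_t=J(\one_ta)$ for every
$t$. The weak continuity of $\hat\psi_t$ gives
$\hat\psi_t^n(\De^n_t)\to\hat\psi_t(\De_t)$ for almost every $t$. On the set of
$t$ where this limit is nonzero, $a^n(t)$ converges pointwise, so its limit is
$a(t)$ and \eqref{e.char} holds. On the remaining set \eqref{e.char} holds
trivially. Thus every weak limit point is a solution. If we start from a
subsequence on which $Q_n$ is bounded, Fatou's lemma shows that the resulting
solution satisfies
\begin{equation}\label{e.good}
\int_0^T\frac{N_t^2}{|\hat\psi_t(\De_t)|^2}\,dt<\infty .
\end{equation}

\emph{Step 2. Uniqueness.} Let $a$ satisfy \eqref{e.good}, and let $a'$ be any
solution, with shift $\De_t'$. For nonzero vectors,
\begin{equation}\label{e.unit}
\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac{2|x-y|}{|x|}.
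\end{equation}
Hence for almost every $t$,
\[
|a(t)-a'(t)|
\le C\frac{|\hat\psi_t(\De_t)-\hat\psi_t(\De_t')|}{|\hat\psi_t(\De_t)|}
\le\frac{CN_t}{|\hat\psi_t(\De_t)|}\Big(\int_0^t|a-a'|^2\Big)^{1/2}.
\]
The first inequality also holds when $\hat\psi_t(\De_t')=0$, because $a$ and
$a'$ are bounded. Only the curve $\De_t$ enters the coefficient, as in the
asymmetric Lusin--Lipschitz estimates of \cite{BCD}. By \eqref{e.good} and
Gr\"onwall's lemma, $a'=a$. In particular $a^n\rightharpoonup a$ almost surely,
so $a$ is measurable. The same construction on $[0,t]$ uses only
$\cF_t$-measurable variables, and uniqueness on $[0,t]$ gives the adaptedness.

\emph{Step 3. The law.} Let $F$ be a bounded continuous function of finitely
many coordinates. Letting $n\to\infty$ in
$\EE F(\Ga_t^n)=\EE[F|\psi_t^n|^2]$ shows that $\Ga_t$ has law $|\psi_t|^2\PP$.
Lemma \ref{l.transfer} gives the statements about $\phi_t$. Finally, by
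\eqref{e.unit},
\[
|\phi_t-\phi_s|\le2\,
\frac{M_\rho(\psi_t-\psi_s)+C\varpi(|t-s|)M_\rho\psi_s}{|\hat\psi_s(\De_s)|},
\]
and \eqref{e.incr} follows from \eqref{e.key} and Lemma \ref{l.small}.
\end{proof}

\section{General Gaussian equations}

\subsection{Continuous measurements}
We use the framework of \cite{KS}. Let $(\cG_t)_{0\le t\le T}$ be a filtration
on a space of records. A \emph{continuous measurement} is a family of
instruments $Y_t$ on $\cG_t$, that is, of measures with values in the
completely positive maps on $d\times d$ matrices, with trace preserving total
mass. It starts from the identity map and is causal: for every initial state,
$Y_s$ and $Y_t$ give the same probability to each event of $\cG_s$ when
$s\le t$. Nothing is assumed about the apparatus, which may be adaptive and may
have a quantum memory.

Let $\mu$ be the law of the record for the initial state $I/d$. By the
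Radon--Nikodym theorem, $Y_t(F)=\int_F\La_t\,d\mu$ for a $\cG_t$-measurable
completely positive map $\La_t$, with $\La_0=\mathrm{id}$. Put
$E_t=\La_t^*(I)$. Then $\tr E_t=d$, and causality says that $E_t$ is a
$\mu$-martingale. For a unit vector $\psi\in\CC^d$ the record has law
$P_\psi=\langle\psi,E_T\psi\rangle\mu$, and the conditional state is
\[
\pi_t^\psi=\La_t(\psi\psi^*)/\langle\psi,E_t\psi\rangle .
\]
With a spectator, $\La_t$ is replaced by $\La_t\otimes\mathrm{id}$. Laws of
processes are taken on the product $\sigma$-algebra.

\begin{definition}\label{d.gen}
A continuous measurement \emph{generates the trajectories} on $[0,T]$ if, for
every $d'\ge1$ and every unit vector $\psi_0\in\CC^d\otimes\CC^{d'}$, its
process of conditional states has the same law as the process of projections
onto $\phi_t$.
\end{definition}

\begin{hypothesis}\label{h}
No nontrivial real linear combination of $B_1,\dots,B_m$ is scalar.
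\end{hypothesis}

We write $\ka_t$ for the trajectory with the maximally entangled initial state
$\psi_0=I/\sqrt d$. It is a $d\times d$ matrix with $|\ka_t|=1$. Let $\cK_t$ be
the completed $\sigma$-algebra generated by the $\ka_s$, $s\le t$, each taken
up to a phase. The reduced state of the spectator is the transpose of
$\ka_t^*\ka_t$.

For any initial state put $\Ga_t^\circ=\Ga_t-\ga_t$. If $(\mathrm M_\tau)$
holds, then almost surely
\begin{equation}\label{e.orth}
\Ga_t^\circ-\Ga_s^\circ\perp JL^2_{[s_0,s]}
\qquad\text{whenever }s_0\le s\le t,\ \ t-s_0\le\tau .
\end{equation}
Indeed, put $A_j^\circ=A_j-\frac{\tr A_j}dI$. By \eqref{e.J}, the inner product
of this vector with $Jf$ is
\[
\sum_k\int_s^t\!\int_{s_0}^s
\Big\langle\phi_u,\sum_jr_{jk}(u-v)A_j^\circ\phi_u\Big\rangle f_k(v)\,dv\,du=0 .
\]

\subsection{An identity for the memory kernel}
For a Hermitian matrix $A$ and a matrix $\ka$ of norm one put
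\[
N(A,\ka)=\ka^*\big(A-\tr(\ka^*A\ka)I\big)\ka .
\]
This is linear in $A$, vanishes for scalar $A$, and does not depend on the
phase of $\ka$.

\begin{lemma}\label{l.identity}
Assume Hypothesis \ref{h}, and suppose that $\ka_t^*\ka_t$ is a
$(\cK_t)$-martingale. Let $0<t_0<t_1\le T$ and let $\Phi$ be a bounded real
random variable. Suppose that, for every initial state, the variables
$\Phi\circ\Ga_t^\circ$, $t\in[t_0,t_1]$, are almost surely equal. Suppose also
that for $\psi_0=I/\sqrt d$ their common value $g$ is $\cK_{t_0}$-measurable.
Then, for every $k$ and almost every $u\in(t_0,t_1)$,
\begin{equation}\label{e.identity}
\EE\Big[g\,N\Big(\sum_jr_{jk}(u)A_j,\ka_u\Big)\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Comparison of two flows.} Let $R$ be a density matrix. A
superscript $R$ will refer to the initial state $\psi_0=R^{1/2}$, and no
superscript to $I/\sqrt d$. The process $y_t=d\tr(\ka_tR\ka_t^*)$ is a bounded
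$(\cK_t)$-martingale. Theorem \ref{t.flow}, applied to both initial states,
gives
\begin{equation}\label{e.two}
\EE[(F\circ\Ga_t)\,y_t]=\EE[F\tr(G_tRG_t^*)]=\EE[F\circ\Ga_t^R].
\end{equation}
Fix $s\in(0,t_0)$ and $t\in[t_0,t_1]$, and write $b=b_k(s)$. With
$F=\Phi(\cdot-\ga_t)W(b)$ we get
\[
\EE\big[g\,y_t\,(W(b)+\langle b,\De_t\rangle)\big]
=\EE\big[g^R\,(W(b)+\langle b,\De_t^R\rangle)\big].
\]
Subtract the same identity at time $t_0$, and put $\Theta=g(y_t-y_{t_0})$. This
variable is bounded and orthogonal to $L^1(\cK_{t_0})$. For almost every $u$ we
have $a_j(u)=\tr(\ka_u^*A_j\ka_u)$, which is $\cK_u$-measurable. Hence
$\EE[\Theta\langle b,\De_{t_0}\rangle]=0$ and
$\EE[gy_ta_j(u)]=\EE[gy_ua_j(u)]$ for $t_0\le u\le t$. Moreover
\[
\langle b,\De_t-\De_{t_0}\rangle=\sum_j\int_{t_0}^t\beta_j^s(u)a_j(u)\,du,
\qquad\beta_j^s(u)=\int_0^sr_{jk}(u-v)\,dv ,
\]
and the same formula holds for $\De^R$. As in \eqref{e.two},
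\[
\EE[g^Ra_j^R(u)]=\EE[\Phi(\cdot-\ga_u)\tr(A_jG_uRG_u^*)]
=d\,\EE[g\tr(A_j\ka_uR\ka_u^*)].
\]
Combining these identities we obtain
\begin{equation}\label{e.exact}
\EE[\Theta W(b_k(s))]=d\sum_j\int_{t_0}^t\beta_j^s(u)
\tr\big(R\,\EE[gN(A_j,\ka_u)]\big)\,du .
\end{equation}

\emph{Step 2. The left side is $o(s)$.} The idea is that the initial increment
of the noise can be read off the trajectory. By Hypothesis \ref{h} there is a
real linear functional $\lambda$ on matrices which vanishes on scalars and
satisfies $\lambda(B_l)=\delta_{kl}$. Put
\[
f(K)=\lambda\big(\overline{\tr K}\,K\big)/|K|^2 .
\]
This function is bounded, is smooth for $K\neq0$, and is invariant under
multiplication of $K$ by nonzero complex numbers. For some quadratic form $q$,
\[
|f(I+M)-\lambda(M)-q(M)|\le C\min(|M|^2,|M|^3).
\]
Take $M=\hat G_s(\De_s)-I$, so that $f(I+M)=f(\ka_s)$. By \eqref{e.small},
$M-\xi_s=O(s)$ in $L^2$, and $\xi_s$ is Gaussian of size $O(\sqrt s)$. So the
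right side above, and also $q(M)-q(\xi_s)$, are $O(s^{3/2})$ in $L^1$. Using
\eqref{e.small} for $\lambda(M)$ we find that, in $L^1$,
\[
f(\ka_s)=W(b_k(s))+\langle b_k(s),\De_s\rangle+c_s'
+I_2(J^{\otimes2}q_s)+o(s).
\]
Here $c_s'$ is a constant, and the kernels $q_s$ are uniformly bounded and
supported in $[0,s]^2$.

The variables $f(\ka_s)$, $\langle b_k(s),\De_s\rangle$ and $c_s'$ are
orthogonal to $\Theta$. The kernels $q_s/s$ are bounded in $L^2$ and have
shrinking supports, so they tend weakly to zero. The same is then true of
$I_2(J^{\otimes2}q_s)/s$. Hence $\EE[\Theta W(b_k(s))]=o(s)$.

Now divide \eqref{e.exact} by $s$ and let $s\to0$. Since
$\beta_j^s/s\to r_{jk}$ in $L^1(t_0,t_1)$, and since $t$ and $R$ are arbitrary,
we obtain \eqref{e.identity}.
\end{proof}

\subsection{The criterion}
We can now prove the main result. The use of a spectator in the implication
from (a) to (b) is a no-signalling argument of the kind introduced by Gisin
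\cite{Gi}.

\begin{theorem}\label{t.main}
Under Hypothesis \ref{h} the following statements are equivalent.
\begin{enumerate}
\item[(a)] Some continuous measurement generates the trajectories on $[0,T]$.
\item[(b)] The process $\ka_t^*\ka_t$, $0\le t\le T$, is a
$(\cK_t)$-martingale.
\item[(c)] For every $k$ and almost every $t\in(0,T)$ the matrix
$\sum_jr_{jk}(t)A_j$ is scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(a) implies (b).} For the maximally entangled initial state the record
has law $\mu$, and the conditional reduced state of the spectator is the
transpose of $E_t/d$. This is a martingale for $(\cG_t)$, and hence for the
smaller filtration generated by the conditional states. The latter property
depends only on the law of the conditional states.

\emph{(b) implies (c).} Let $\tau\in[0,T]$ be the largest number for which
$(\mathrm M_\tau)$ holds, and suppose that $\tau<T$. We show that
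$(\mathrm M_{\tau+\epsilon})$ holds for a small $\epsilon>0$, which is a
contradiction. Let $\mathcal A$ be the space of traceless Hermitian matrices.

If $\tau=0$, apply Lemma \ref{l.identity} with $\Phi=1$, $t_1=T$ and
arbitrarily small $t_0$. We have $N(A,\ka_0)=A/d$ for $A\in\mathcal A$. By
\eqref{e.incr}, the linear map $A\mapsto\EE N(A,\ka_u)$ is injective on
$\mathcal A$ for all small $u$. Then \eqref{e.identity} gives
$\sum_jr_{jk}(u)A_j^\circ=0$ for almost every small $u$.

Now let $\tau>0$. By Lemma \ref{l.factor} and Theorem \ref{t.flow}, $\ka_t$ is
almost surely invertible for each $t\le\tau$. So $N(A,\ka_\tau)\ne0$ almost
surely for each nonzero $A\in\mathcal A$. Let $g_1,\dots,g_l$ be the real and
imaginary parts of the entries of $N(A',K/|K|)$, as functions of $K\neq0$, with
$A'$ running through a basis of $\mathcal A$. They are bounded, continuous and
invariant under nonzero complex factors. The linear map
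\begin{equation}\label{e.inj}
A\longmapsto\big(\EE[g_i(\ka_\tau)N(A,\ka_\tau)]\big)_{i\le l}
\end{equation}
is injective on $\mathcal A$, because $\EE|N(A,\ka_\tau)|^2$ is a linear
combination of the entries of its value at $A$.

Take $0<\epsilon<\min(\tau,T-\tau)$ and put
$\Phi_i=g_i(G_{\tau,\epsilon}(\cdot+\ga_\tau))$. The value
$\hat G_{\tau,\epsilon}(h)$ depends only on the projection of $h$ onto the
closure of $JL^2_{[\epsilon,\tau]}$. So \eqref{e.orth} gives, for every initial
state and every $t\in[\tau,\tau+\epsilon]$,
\[
\Phi_i\circ\Ga_t^\circ
=g_i\big(\hat G_{\tau,\epsilon}(\De_\tau+\Ga_t^\circ-\Ga_\tau^\circ)\big)
=g_i\big(\hat G_{\tau,\epsilon}(\De_\tau)\big).
\]
By \eqref{e.factor}, and by \eqref{e.orth} with $s_0=0$ and $s=\epsilon$,
\[
\hat G_\tau(\De_\tau)
=\hat G_{\tau,\epsilon}(\De_\tau)\,\hat G_\epsilon(\De_\epsilon).
\]
Thus for the initial state $I/\sqrt d$ the common value of
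$\Phi_i\circ\Ga_t^\circ$ is $g_i(\ka_\tau\ka_\epsilon^{-1})$, which is
$\cK_\tau$-measurable. Lemma \ref{l.identity} shows that for almost every
$u\in(\tau,\tau+\epsilon)$ the matrix $\sum_jr_{jk}(u)A_j^\circ$ lies in the
kernel of
\[
A\longmapsto\big(\EE[g_i(\ka_\tau\ka_\epsilon^{-1})N(A,\ka_u)]\big)_{i\le l}.
\]
By \eqref{e.incr} these maps converge to \eqref{e.inj} as $\epsilon\to0$,
uniformly in $u\in(\tau,\tau+\epsilon)$. They are therefore injective on
$\mathcal A$ for small $\epsilon$, and $(\mathrm M_{\tau+\epsilon})$ follows.

\emph{(c) implies (a).} Define the $\cF_t$-measurable matrix
\[
K_t=G_t(\cdot+\ga_t)\exp\big(-\tfrac12W(\ga_t)-\tfrac14|\ga_t|^2\big).
\]
Fix any initial state $\psi_0$. By Theorem \ref{t.flow} and the
Cameron--Martin formula, $\Ga_t^\circ$ has law $|K_t\psi_0|^2\PP$. Let
$s\le t$ and let $F$ be $\cF_s$-measurable. By \eqref{e.orth} and absolute
continuity, $F\circ\Ga_t^\circ=F\circ\Ga_s^\circ$ almost surely. For bounded
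$F$ this gives
\[
\EE[F|K_t\psi_0|^2]=\EE[F|K_s\psi_0|^2].
\]
Thus $K_t^*K_t$ is a martingale, and
$Y_t(F)=\int_FK_t(\cdot)K_t^*\,d\PP$, $F\in\cF_t$, is a continuous measurement.
Its record has law $|K_T\psi_0|^2\PP$, which is the law of $\Ga_T^\circ$.
Finally, for every $s$,
\[
\phi_s=\frac{K_s\psi_0}{|K_s\psi_0|}\circ\Ga_s^\circ
=\frac{K_s\psi_0}{|K_s\psi_0|}\circ\Ga_T^\circ .
\]
So this measurement generates the trajectories.
\end{proof}

\section{The case of one coupling operator}

\subsection{Complex noise}
Let $z=X_1+iX_2$, $B_1=L$ and $B_2=iL$, where $L$ is not scalar. Then
Hypothesis \ref{h} holds. Write $\al(t-s)=\EE[\bar z_tz_s]$ and
$\eta(t-s)=\EE[z_tz_s]$, and let $\al_0,\eta_0$ be the integrable parts of
these kernels. Since $\sum_jA_jX_j=Lz+L^*\bar z$, we have
\[
\sum_jr_{j1}A_j+i\sum_jr_{j2}A_j=\al_0L^*+\eta_0L .
\]
The two sums are Hermitian. So condition (c) of Theorem \ref{t.main} says that
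$\al_0(t)L^*+\eta_0(t)L$ is scalar for almost every $t\in(0,T)$.

\begin{example}
For the equation \eqref{e.DS}--\eqref{e.DGS} we have $\eta=0$. Its trajectories
are generated by a continuous measurement on $[0,T]$ if and only if $\al$ is a
multiple of $\delta$ on $(-T,T)$. If $\al=\delta+\al_0$ and the memory starts
after a delay $\tau$, they are generated on $[0,\tau]$ and on no longer
interval.
\end{example}

\begin{example}
If $L=L^*$, the criterion is $\al_0+\eta_0=0$ on $(0,T)$. This is the
sufficient condition of \cite{MSL}, imposed for $t>s$ only, and we see that in
this form it is also necessary. If $I,L,L^*$ are linearly independent, as for
the lowering operator of a qubit, the criterion is $\al_0=\eta_0=0$. No choice
of $\eta$ then gives a measurement interpretation to a colored bath.
\end{example}

\subsection{Removing the spectator}
We first show that a measurement with pure conditional states of zero quadratic
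variation gains no information. This lemma does not involve Gaussian noise.
Given an orthonormal basis $e_1,\dots,e_d$, put
$\mathcal S=\{e_1,\dots,e_d,d^{-1/2}\sum_ie_i\}$. A matrix which has all the
vectors of $\mathcal S$ as eigenvectors is scalar.

\begin{lemma}\label{l.rigid}
Consider a continuous measurement, fix $t\in(0,T]$, and put $t_i=it/n$. Suppose
that for every $\psi\in\mathcal S$, under $P_\psi$, each $\pi_s^\psi$ is almost
surely pure and
\[
\sum_{i<n}|\pi^\psi_{t_{i+1}}-\pi^\psi_{t_i}|^2\longrightarrow0
\quad\text{in probability as }n\to\infty .
\]
Then $\mu$-almost surely $\La_t=U_t(\cdot)U_t^*$ with $U_t$ unitary.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\cU$ be the set of maps $K(\cdot)K^*$ with $|K|^2=d$ and
$|K^*K-I|\le\frac12$. Take such a $K$, and take a map
$\La'=\sum_lK_l(\cdot)K_l^*$ with $\sum_l|K_l|^2=d$. Put $E'=\sum_lK_l^*K_l$
and
\[
\mathsf D=\sum_{\psi\in\mathcal S}\sum_l\dist(K_l\psi,\CC K\psi)^2\le d(d+1).
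\]
The seminorm $M\mapsto(\sum_{\psi\in\mathcal S}\dist(M\psi,\CC\psi)^2)^{1/2}$
vanishes only on scalars, and $K$ and $K^{-1}$ are uniformly bounded. Applying
this seminorm to $K^{-1}K_l$ we can write $K_l=c_lK+N_l$ with $N_l\perp K$ and
$\sum_l|N_l|^2\le C\mathsf D$. Then $0\le1-\sum_l|c_l|^2\le C\mathsf D$, and
the Cauchy--Schwarz inequality gives
\begin{equation}\label{e.EE}
|E'-K^*K|^2\le C\mathsf D,\qquad
\Big|\sum_l\bar c_lK_l-K\Big|^2\le C\mathsf D .
\end{equation}
Choose $\epsilon_0>0$ so that $K'=\sum_l\bar c_lK_l$ is invertible whenever
$\mathsf D\le\epsilon_0$. If in addition $\La'(\psi\psi^*)$ has rank at most
one for all $\psi\in\mathcal S$, then $K_l\psi\in\CC K'\psi$ for these $\psi$.
So every $K_l$ is a multiple of $K'$. In that case $\La'\in\cU$ unless
$|E'-I|>\frac12$.

\emph{Step 2.} Define $\pi_s^\psi$ as a fixed pure state where its denominator
vanishes. By the purity assumption, $\La_{t_i}(\psi\psi^*)$ has rank at most
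one $\mu$-almost surely. Put
\[
q_i^\psi=\tfrac12|\pi^\psi_{t_{i+1}}-\pi^\psi_{t_i}|^2\le1,\qquad
\mathsf D_i=\sum_{\psi\in\mathcal S}
\langle\psi,E_{t_{i+1}}\psi\rangle\,q_i^\psi .
\]
If $\La_{t_i}\in\cU$, then $\mathsf D_i$ is the quantity $\mathsf D$ for the
pair $(\La_{t_i},\La_{t_{i+1}})$. Let $\nu$ be the first $i\le n$ at which
$\La_{t_i}\notin\cU$ or $\sum_{l<i}\mathsf D_l>\epsilon_0$, with $\nu=\infty$
if there is none.

For $i+1<\nu$ we have $q_i^\psi\le2\mathsf D_i$. So
$\sum_{i<\nu\wedge n}q_i^\psi\le1+2\epsilon_0$, and by bounded convergence
\[
\epsilon_n:=\int\sum_{i<\nu\wedge n}\mathsf D_i\,d\mu
=\sum_{\psi\in\mathcal S}\int\sum_{i<\nu\wedge n}q_i^\psi\,dP_\psi
\longrightarrow0 .
\]
The orthogonality of martingale increments and \eqref{e.EE} give
$\int|E_{t_{\nu\wedge n}}-I|^2d\mu\le C\epsilon_n$. On $\{\nu\le n\}$, Step 1
shows that $\sum_{i<\nu}\mathsf D_i>\epsilon_0$ or $|E_{t_\nu}-I|>\frac12$.
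Hence $\mu(\nu\le n)\to0$. It follows that $\La_t\in\cU$ and $E_t=I$ almost
surely.
\end{proof}

The last theorem covers the equation of \cite{DGS} and also the equation with
real noise ($m=1$, $B_1=L$, $z=X_1$) which was the subject of \cite{D,WG}.

\begin{theorem}\label{t.single}
Let $\al\in L^1([-T,T])$ be a nonzero correlation function. Assume either that
$z$ is complex with $\eta=0$ and $L$ is not scalar, or that $z$ is real and
$L+L^*$ is not scalar. Then there is no continuous measurement on $[0,T]$ such
that, for every unit vector $\psi\in\CC^d$, the law of $(\pi_t^\psi)$ under
$P_\psi$ is absolutely continuous with respect to the law of
$(\phi_t\phi_t^*)$ with $\phi_0=\psi$.
\end{theorem}

\begin{proof}
Suppose that such a measurement exists. Here $\Sigma=0$, so
$\varpi(\theta)^2=o(\theta)$. By \eqref{e.incr} the trajectories have zero
quadratic variation in probability. This property and purity pass to absolutely
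continuous laws. By Lemma \ref{l.rigid}, $\La_t=U_t(\cdot)U_t^*$ with $U_t$
unitary for every $t$, and $P_\psi=\mu$ for all $\psi$. Put
$\widetilde U_t=e^{itH}U_t$.

Let $Z_t=\int_0^tz_s\,ds$ and $\sigma_t^2=\EE|Z_t|^2$. The function $\sigma_t$
is continuous and not identically zero, and $\sigma_{nt}\le n\sigma_t$ by
stationarity. Hence $\sigma_t\ge ct$ for small $t$, with $c>0$. Since
$\xi_t=Z_tL$, the expansion \eqref{e.small} gives, in probability as $t\to0$,
\begin{equation}\label{e.first}
e^{itH}\phi_t=(1+o(1))\big(\psi+Z_tL\psi+o(\sigma_t)\big),
\end{equation}
where the first factor is a positive number.

We let $t\to0$ along a fixed sequence. Call a family of random variables
$\chi_t$ \emph{small} if $\chi_t/\sigma_t\to0$ in probability. Call it
\emph{large} if the upper limit of the probability of
$|\chi_t|\le\epsilon\sigma_t$ tends to zero with $\epsilon$. No family has both
properties, and each property passes to absolutely continuous laws.

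Choose an orthonormal basis in which $L$ is upper triangular. Apply
\eqref{e.first} with $\psi=e_j$. For $i\ne j$ it shows that
$|(\widetilde U_t)_{ij}|$ is small if $L_{ij}=0$ and large otherwise. Every
unitary matrix satisfies
\[
\sum_{i\le k<j}|U_{ij}|^2=\sum_{j\le k<i}|U_{ij}|^2
\qquad\text{for each }k .
\]
The entries of $\widetilde U_t$ below the diagonal are small, so those above it
are small too. Thus $L$ is diagonal.

By our assumption $L$ has diagonal entries $L_{pp}\ne L_{qq}$, and in the real
case they can be chosen with different real parts. Take
$\psi=(e_p+e_q)/\sqrt2$. Since $\widetilde U_t$ is unitary with small
off-diagonal entries,
\[
|\langle e_p,\widetilde U_t\psi\rangle|^2
-|\langle e_q,\widetilde U_t\psi\rangle|^2
\]
is small. By \eqref{e.first}, the same quantity for the trajectory is
\[
(1+o(1))\operatorname{Re}\big(Z_t(L_{pp}-L_{qq})\big)+o(\sigma_t).
\]
This is large, because $Z_t/\sigma_t$ is a standard complex or real Gaussian
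variable. We have reached a contradiction.
\end{proof}

\begin{example}
Theorems \ref{t.flow} and \ref{t.single} apply to the exponential correlation
$\al(t)=e^{-|t|-i\varsigma t}$, $\varsigma\in\RR$, and to a bath with finitely
many modes. They also apply to unbounded correlations, such as the fractional
noise $\al(t)=|t|^{2\mathsf h-2}$ with $\frac12<\mathsf h<1$. In all these
cases the trajectories exist for all times and average to the reduced state.
They are not the conditional states of a continuous measurement on any time
interval $[0,T]$.
\end{example}

\end{document}
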